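\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pconv}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\ks}{\kappa_n^\star}
\newcommand{\ts}{\tau_n^\star}
\newcommand{\ah}{\widehat\alpha_{n,\ks}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fb}{\overline F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Weak and strong consistency of the PLFit estimator,\\ with sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

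\begin{document}
\maketitle

\begin{abstract}
The Power-Law Fit (PLFit) method of Clauset, Shalizi and Newman applies Hill's estimator above the threshold that minimizes a Kolmogorov--Smirnov distance. Bhattacharya, Chen, van der Hofstad and Zwart proved that it converges in probability when the tail is regularly varying and the distribution function and its inverse are continuous. We prove this for every regularly varying tail, so that ties, gaps and integer data are allowed. Almost sure convergence can fail. Under the von Mises condition, it holds if and only if a deterministic best-fit distance is $o(1/\log\log n)$.

We also determine the rate of convergence. When the tail is Pareto up to an error of order $\rho>0$, the worst-case exponent of PLFit is exactly $\rho^2/((1+\rho)(1+2\rho))$, whereas the minimax exponent is $\rho/(1+2\rho)$. When this error is itself regularly varying, PLFit has the optimal rate, and we derive its limit law. For this we prove that the limiting criterion has a unique minimizer, which answers a question of Drees, Jan{\ss}en, Resnick and Wang.
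\end{abstract}

\noindent{\bf MSC:} Primary 62G20; secondary 62G30, 62G32, 60F15.\\
{\bf Keywords:} regular variation, Hill estimator, minimum-distance estimator, strong consistency, PLFit.

\section{Introduction and motivation}

The Power-Law Fit (PLFit) method of Clauset et al.\ \cite{CSN} estimates a power-law exponent without asking the user where the tail begins, and it is widely used for that reason. For continuous data it is known to converge in probability. In this paper we remove the continuity assumptions, decide when the convergence is almost sure, and find its rate.

Let $X_1,X_2,\ldots$ be independent positive random variables with distribution function $F$. Our standing assumption is that $\Fb=1-F$ is regularly varying with index $-\alpha<0$, written $\Fb\in{\rm RV}_{-\alpha}$:
\begin{equation}\label{RV}
\lim_{t\to\infty}\Fb(tx)/\Fb(t)=x^{-\alpha},\qquad x>0.
\end{equation}
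We put $\gamma=1/\alpha$. Let $X_{1:n}\le\cdots\le X_{n:n}$ be the order statistics. For $1\le k<n$, Hill's estimator \cite{Hill} is $\widehat\alpha_{n,k}=1/H_{n,k}$, where
\[
H_{n,k}=\frac1k\sum_{i=1}^k\log\frac{X_{n-i+1:n}}{X_{n-k:n}}.
\]
The Kolmogorov--Smirnov (KS) distance to the fitted Pareto law is
\begin{equation}\label{Dnk}
D_{n,k}=\sup_{y\ge1}\Big|\frac1k\#\{i\le n\colon X_i>yX_{n-k:n}\}-y^{-\widehat\alpha_{n,k}}\Big|,
\end{equation}
with $D_{n,k}=\infty$ if $H_{n,k}=0$. PLFit selects the smallest minimizer $\ks$ of $k\mapsto D_{n,k}$ and reports $\ah$.

For deterministic $k_n=o(n)$, Hill's estimator is well understood. It converges in probability when $k_n\to\infty$ (Mason \cite{Mason}), and almost surely when $k_n/\log\log n\to\infty$ (Deheuvels, Haeusler and Mason \cite{DHM}). These results do not apply to $\ks$, which is random and need not be $o(n)$.

Three earlier works study PLFit itself. Drees et al.\ \cite{DJRW} treat tails that are exactly Pareto above some level. For Pareto data they obtain a limit law, on the condition that a certain random function has a unique minimizer, and they leave this condition open. Bhattacharya et al.\ \cite{BCHZ} prove that $\ah\pconv\alpha$ under \eqref{RV}, provided that $F$ and its generalized inverse $F^\leftarrow$ are continuous. They point out that integer data are not covered, and they ask for the growth rate of $\ks$ under a second-order assumption. Recently, Wang \cite{Wang} obtained consistency and a limit law for the degrees of preferential attachment and Norros--Reittu graphs. That work also analyzes the criterion for integer laws whose tails have an expansion to relative order $1/x$.

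Our results are expressed through the population versions of $H_{n,k}$ and $D_{n,k}$. For $x,\tau>0$ and $v\ge0$, let
\[
Q(x)=\log F^\leftarrow(1-\e^{-x}),\qquad Q_\tau(v)=Q(\tau+v)-Q(\tau).
\]
If $V$ is standard exponential, then $Q_\tau(V)$ is the logarithmic excess over the threshold of tail probability $\e^{-\tau}$. Define
\[
h(\tau)=\EE Q_\tau(V),\qquad d(\tau)=\sup_{y\ge0}\big|\PP(Q_\tau(V)>y)-\e^{-y/h(\tau)}\big|,
\]
and
\begin{equation}\label{Delta}
\Delta_n=\inf_{\tau>0}\big\{d(\tau)+(\e^\tau/n)^{1/2}\big\}.
\end{equation}
About $n\e^{-\tau}$ observations exceed this threshold, so $\Delta_n$ is the best compromise between lack of fit and sampling noise. We say that $F$ satisfies the \emph{von Mises condition} if it has a density $f$ near infinity with $xf(x)/\Fb(x)\to\alpha$. Our main result is the following:

\begin{thm}[Weak and strong consistency of PLFit]\label{thm-main}
Let $F$ be any distribution function on $(0,\infty)$ with $\Fb\in{\rm RV}_{-\alpha}$.
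\begin{enumerate}
\item[(a)] $\ah\pconv\alpha$.
\item[(b)] If $\Delta_n\log\log n\to0$, then $\ah\to\alpha$ almost surely.
\item[(c)] If $F$ satisfies the von Mises condition and $\Delta_n\log\log n\not\to0$, then there is an $\vep>0$ such that, almost surely, $|\ah-\alpha|>\vep$ for infinitely many $n$.
\end{enumerate}
\end{thm}

Part (a) is the theorem of \cite{BCHZ} with both continuity assumptions removed. Parts (b) and (c) characterize strong consistency under the von Mises condition. Example~\ref{ex-sin} shows that both outcomes occur. Example~\ref{ex-lattice} shows that (c) is false if the von Mises condition is dropped.

The paper is organized as follows. Section~\ref{sec-further} states our results on rates and limit laws, and explains the proofs. Section~\ref{sec-loc} locates the PLFit threshold and derives the worst-case rate. Section~\ref{sec-as} treats almost sure convergence, and Section~\ref{sec-limit} treats limit laws. The auxiliary results are proved in two appendices.

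\section{Further results and strategy of proof}\label{sec-further}

We may and do assume that $\log X_i=Q(E_i)$, where the $E_i$ are independent standard exponentials. Let $E_{(1)}>\cdots>E_{(n)}$ be the first $n$ of them in decreasing order, and put
\[
Y_{(i)}=Q(E_{(i)}),\qquad \tau_k=\tau_{n,k}=E_{(k+1)},\qquad \ts=\tau_{n,\ks}.
\]
The function $Q$ is non-decreasing and left-continuous. By \eqref{RV}, $F^\leftarrow(1-1/t)$ is regularly varying with index $\gamma$. The uniform convergence theorem \cite{BGT} therefore shows that
\[
\omega(x)=\sup_{\tau\ge x}\ \sup_{0\le v\le1}|Q_\tau(v)-\gamma v|
\]
is finite for $x>0$ and decreases to $0$. Summing increments gives
\begin{equation}\label{potter}
|Q_\tau(v)-\gamma v|\le\omega(\tau)(1+v),\qquad v\ge0.
\end{equation}
Hence $h(\tau)\to\gamma$ and $d(\tau)\to0$ as $\tau\to\infty$, so that $\Delta_n$ decreases to $0$. Also $n^{-1/2}\le\Delta_n\le2$. Throughout, $c$ and $C$ are positive constants that depend only on $F$ and may change from line to line.

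\subsection{Location of the PLFit threshold: proof of Theorem \ref{thm-main}(a)}

Up to a tight factor, PLFit solves the deterministic problem \eqref{Delta}:

\begin{thm}[Location of the threshold and a general error bound]\label{thm-loc}
If $\Fb\in{\rm RV}_{-\alpha}$, then $D_{n,\ks}/\Delta_n$ and its reciprocal are tight, and $\ks\e^{\ts}/n\pconv1$. Moreover,
\begin{equation}\label{loc}
d(\ts)+(\e^{\ts}/n)^{1/2}=\OP(\Delta_n),\qquad H_{n,\ks}=h(\ts)+\OP(\Delta_n),
\end{equation}
and
\begin{equation}\label{genrate}
\ah-\alpha=\OP\Big(\inf_{v\ge1}\{\Delta_n\e^v+\omega(v)\}\Big).
\end{equation}
\end{thm}

Since $\Delta_n\to0$ and $\omega(v)\to0$, the infimum in \eqref{genrate} tends to zero. This proves Theorem~\ref{thm-main}(a). If $F$ is Pareto above some level, then $d$ and $\omega$ eventually vanish, and \eqref{genrate} gives the rate $n^{-1/2}$, whatever the shape of $F$ below that level.

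\begin{remark}[Zeros in the data]
If $F$ has an atom at zero, then PLFit is run on the positive observations. These are an independent sample from the conditional law, and their number tends to infinity independently of their values. Theorem~\ref{thm-main} thus carries over.
\end{remark}

\subsection{The worst-case rate}

The usual benchmark for tail index estimators is the class of distributions with
\begin{equation}\label{hall}
\Fb(x)=c_\star x^{-\alpha}\big(1+O(x^{-\alpha\rho})\big),\qquad c_\star,\rho>0.
\end{equation}
The best attainable rate is $n^{-\rho/(1+2\rho)}$ \cite{HW}. Procedures that do not know $\rho$ can reach it up to a power of $\log\log n$ \cite{CK}; see also \cite{BT}. PLFit loses a power of $n$:

\begin{thm}[Exact worst-case exponent]\label{thm-hall}
Let $\beta_\rho=\rho^2/((1+\rho)(1+2\rho))$.
\begin{enumerate}
\item[(a)] Under \eqref{hall}, $\ah-\alpha=\OP(n^{-\beta_\rho})$.
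\item[(b)] For all $\alpha,\rho>0$, there is an $F$ satisfying \eqref{hall} and the von Mises condition, and a subsequence along which $n^\beta|\ah-\alpha|\pconv\infty$ for every $\beta>\beta_\rho$.
\end{enumerate}
\end{thm}

For $\rho=1$, for instance, the exponent is $1/6$ rather than $1/3$.

\subsection{Limit laws under second-order regular variation}

Let $\mathcal C$ be the space of continuous functions $w$ on $(0,\infty)$ with $u^{-1/4}w(u)\to0$ as $u\downarrow0$. For $w\in\mathcal C$ and $0<u\le t$, define
\begin{align*}
J_t(w)&=\frac1t\Big(\int_0^t\frac{w(v)}v\dd v-w(t)\Big),\\
Z_t(w)(u)&=\frac1t\Big(w(u)-\frac ut\,w(t)\Big)+J_t(w)\,\frac ut\log\frac ut,
\qquad \cD_t(w)=\sup_{0<u\le t}|Z_t(w)(u)|.
\end{align*}
Both $J_t(w)$ and $\cD_t(w)$ are continuous in $t$, and each $\cD_t$ is a seminorm in $w$. Let $W$ be a standard Brownian motion. Then $\cD_t(W)$ is the limiting criterion that Drees et al.\ \cite{DJRW} found for Pareto data.

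\begin{thm}[Uniqueness of the minimizer]\label{thm-unique}
Let $\phi\in\mathcal C$ be deterministic and let $I\subset(0,\infty)$ be an interval. Almost surely, $t\mapsto\cD_t(W+\phi)$ has at most one minimizer in $I$.
\end{thm}

For $\phi=0$ and $I=(0,1]$, a minimizer exists (see Section~\ref{sec-limit-proof}). This answers the question in \cite[Remark~2.3]{DJRW}, and it makes the limit law in \cite[Corollary~2.2]{DJRW} unconditional. With a drift, we obtain the limit law under the standard second-order condition:

\begin{thm}[Limit law of PLFit]\label{thm-limit}
Suppose that $\Fb(x)=c_\star x^{-\alpha}(1+a(x))$, where $a$ eventually has constant sign $\sigma\in\{-1,1\}$ and $|a|\in{\rm RV}_{-\alpha\rho}$ for some $\rho>0$. Let $m_n\to\infty$ satisfy $m_n=o(n)$ and $\sqrt{m_n}\,|a((c_\star n/m_n)^\gamma)|\to1$. Put $w(u)=W(u)+\sigma u^{1+\rho}$. Then $t\mapsto\cD_t(w)$ almost surely has exactly one minimizer $t^\star$ in $(0,\infty)$, and
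\[
\big(\ks/m_n,\ \sqrt{m_n}(\ah-\alpha)\big)\stackrel{d}{\longrightarrow}\big(t^\star,\,-\alpha J_{t^\star}(w)\big).
\]
\end{thm}

Here $m_n=n^{2\rho/(1+2\rho)+o(1)}$ is the order of the optimal number of order statistics \cite{Hall,dHF}. The theorem thus gives the growth rate asked for in \cite[Section~2.4]{BCHZ}. Second-order conditions are also discussed in a remark in \cite[Section~3]{DJRW}, and our limit is their functional applied to a path with drift.

The remaining case of second-order regular variation is $\rho=0$, which includes the log-gamma laws. There the bias dominates:

\begin{propn}[The case $\rho=0$]\label{prop-zero}
Suppose that $(Q_\tau(v)-\gamma v)/A(\tau)\to v$ as $\tau\to\infty$, locally uniformly in $v\ge0$, where $A$ is non-zero, has constant sign and tends to $0$. Then
\[
\frac{\ah-\alpha}{A(\log(n/\ks))}\pconv-\alpha^2,\qquad \sqrt{\ks}\,|\ah-\alpha|\pconv\infty.
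\]
\end{propn}

\subsection{Strategy of proof}

The proof in \cite{BCHZ} shows that $\ks$ is an intermediate sequence, with a separate argument for eventually Pareto laws. We do not need this dichotomy. A good fit at any threshold determines the slope of $Q$ far into the tail, where that slope is close to $\gamma$. The KS distance discounts the tail exponentially, which causes the factor $\e^v$ in \eqref{genrate} and the loss in Theorem~\ref{thm-hall}. To exclude small $k$, we use an anti-concentration bound that holds for every distribution.

The heuristic behind Theorem~\ref{thm-main}(b,c) is as follows. With probability $\e^{-O(\vep/\Delta_n)}$, the largest $1/(\vep\Delta_n)$ observations lie unusually close to a power law whose exponent is wrong by $\vep$. PLFit then selects this accidental fit. There are about $\log n$ nearly independent opportunities for this up to time $n$, so the accidents recur unless $\Delta_n\log\log n\to0$.

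Theorem~\ref{thm-unique} rests on a known principle: two minimizers prevent the minimum value from being differentiable under perturbations of the path. See Pimentel \cite{Pim} and Cox \cite{Cox}. Our contribution is a perturbation that works although $\cD_t$ is itself a supremum. Wang \cite{Wang} proves uniqueness for a different, two-parameter criterion that arises from integer degrees. We have not compared our argument with the one in the supplement to that paper.

\subsection{Concluding comments}

Without the von Mises condition, the criterion in Theorem~\ref{thm-main}(b) is sufficient but not necessary, and we do not have a replacement that is both. We do not treat dependent data, or the variant of PLFit that fits a discrete likelihood. The limit in Theorem~\ref{thm-limit} involves $\rho$ and $\sigma$, which would have to be estimated to build confidence intervals.

\section{Location of the threshold and rates, subject to auxiliary results}\label{sec-loc}

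We prove Theorems~\ref{thm-loc} and \ref{thm-hall} from three lemmas, whose proofs are in Appendix~\ref{app-A}.

\subsection{Auxiliary results}

The uniform distance between the identity and a distribution function on $[0,1]$ equals the uniform distance between the identity and the quantile function. Applied to the law of $\e^{-Q_\tau(V)/h(\tau)}$, this gives
\begin{equation}\label{dq}
d(\tau)=\sup_{v>0}\big|\e^{-Q_\tau(v)/h(\tau)}-\e^{-v}\big|.
\end{equation}
In the same way, if $H_{n,k}>0$ and $p_i=\exp\{-(Y_{(i)}-Y_{(k+1)})/H_{n,k}\}$, then
\begin{equation}\label{Dq}
D_{n,k}=\max_{i\le k}\max\Big\{\Big|p_i-\frac ik\Big|,\Big|p_i-\frac{i-1}k\Big|\Big\}\ge\frac1{2k}.
\end{equation}
Both formulas remain true when there are ties. We also use the elementary bound
\begin{equation}\label{scale}
\sup_{y\ge0}|\e^{-y/a}-\e^{-y/b}|\le|\log(a/b)|,\qquad a,b>0.
\end{equation}

\begin{lemma}[The population distance]\label{lem-pop}
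For all $\tau>0$, the following hold.
\begin{enumerate}
\item[(a)] $h(\tau)\ge c$ and $\EE Q_\tau(4V)\le Ch(\tau)$.
\item[(b)] $d(\tau+u)\le Cd(\tau)$ for $0\le u\le1$.
\item[(c)] If $v\ge1$ and $d(\tau)\e^v\le1/16$, then $|h(\tau)-\gamma|\le Cd(\tau)\e^v+\omega(v)$.
\item[(d)] If $a>0$ and $\varphi(v)=\e^{-v}|Q_\tau(v)/a-v|$, then $d(\tau)\le C(\sup\varphi+\int_0^\infty\varphi)$. In particular, $d(\tau)\le C\omega(\tau)$.
\item[(e)] $d(\tau)\ge c\min\{1,|Q_\tau(2)-2Q_\tau(1)|\}$.
\end{enumerate}
\end{lemma}

By iterating (b), we see that $d$ is bounded away from zero on $(0,T]$ whenever $d(T)>0$.

To control the sample, define for $x,T\ge0$
\[
\nu_n(x)=\#\{i\le n\colon E_i>x\},\qquad M_n(x)=\frac{\nu_n(x)}{n\e^{-x}}-1,\qquad
\eta_n(T)=\sup_{x\ge0}\e^{-3(x-T)_+/4}|M_n(x)|.
\]
The variable $\eta_n(T)$ is non-decreasing in $T$. Since $\tau_k\le x$ if and only if $\nu_n(x)\le k$, we have, for $1\le\ell\le n$,
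\begin{equation}\label{tauT}
\eta_n(\log(2n/\ell))\le\tfrac12\quad\Longrightarrow\quad\tau_k\le\log(2n/\ell)\ \text{ for all }k\ge\ell.
\end{equation}

\begin{lemma}[Uniform comparison of sample and population]\label{lem-emp}
\leavevmode
\begin{enumerate}
\item[(a)] $\PP(\sup_{n'\ge n}\eta_{n'}(T)>\lambda)\le C\lambda^{-1}(\e^T/n)^{1/2}$ for all $\lambda>0$.
\item[(b)] If $\eta_n(T)\le c$ and $\tau_k\le T$, then
\[
|k\e^{\tau_k}/n-1|+|H_{n,k}/h(\tau_k)-1|+|D_{n,k}-d(\tau_k)|\le C\eta_n(T).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Lower bounds on the KS distance]\label{lem-low}
For all $n\ge2$, $\ell\ge1$ and $\delta>0$,
\[
\PP\Big(\min_{k\le\ell}D_{n,k}\le\delta\Big)\le C\delta\sqrt\ell,\qquad
\PP\Big(\min_{k>\ell}D_{n,k}\le\frac{\Delta_n}2\Big)\le\frac C{\Delta_n\sqrt\ell}.
\]
\end{lemma}

\subsection{Location of the threshold: proof of Theorem \ref{thm-loc}}

Let $s>0$, and suppose that $n\e^{-s}\ge C$ and $\eta_n(s+1)\le c$. Then $k=\lfloor n\e^{-s-1/2}\rfloor$ satisfies $\nu_n(s+1)\le k<\nu_n(s)$, so that $\tau_k\in(s,s+1]$. By Lemmas~\ref{lem-pop}(b) and \ref{lem-emp}(b),
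\begin{equation}\label{upper}
D_{n,\ks}\le C\{d(s)+\eta_n(s+1)\}.
\end{equation}
Choose $s$ with $d(s)+(\e^s/n)^{1/2}\le2\Delta_n$. Then Lemma~\ref{lem-emp}(a) gives $D_{n,\ks}=\OP(\Delta_n)$. Conversely, Lemma~\ref{lem-low} with $\ell=1/(\theta\Delta_n^2)$ gives
\begin{equation}\label{lower}
\PP(D_{n,\ks}\le\theta\Delta_n)\le C\sqrt\theta,\qquad0<\theta\le1/4.
\end{equation}

Next, Lemma~\ref{lem-low} shows that $\PP(\ks\le\ell)\le\PP(D_{n,\ks}>L\Delta_n)+CL\Delta_n\sqrt\ell$ for every $L$. Given $\vep>0$, there is therefore a $b\in(0,1)$ such that $\ks\ge\ell_n:=b\Delta_n^{-2}$ with probability at least $1-\vep$ for all large $n$.

Put $T_n=\log(2n/\ell_n)$. Then $(\e^{T_n}/n)^{1/2}=O(\Delta_n)$ and $\eta_n(T_n)=\OP(\Delta_n)$. By \eqref{tauT}, $\ts\le T_n$ with probability at least $1-\vep-o(1)$. As $\vep$ is arbitrary, Lemma~\ref{lem-emp}(b) yields $\ks\e^{\ts}/n\pconv1$, the first claim in \eqref{loc}, and $H_{n,\ks}/h(\ts)=1+\OP(\Delta_n)$. By Lemma~\ref{lem-pop}(c) with $v=1$, $h(\ts)$ is bounded with high probability. This gives the second claim in \eqref{loc}.

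Finally, let $v_n\ge1$ attain the infimum in \eqref{genrate} up to a factor $2$. Then $\Delta_n\e^{v_n}\to0$, so $d(\ts)\e^{v_n}\pconv0$. Lemma~\ref{lem-pop}(c) and \eqref{loc} now give \eqref{genrate}. \qed

\subsection{The worst-case rate: proof of Theorem \ref{thm-hall}}

By inversion, \eqref{hall} is equivalent to $Q(x)=\gamma(x+\log c_\star)+O(\e^{-\rho x})$. Then $\omega(x)=O(\e^{-\rho x})$, and Lemma~\ref{lem-pop}(d) gives $\Delta_n=O(n^{-\rho/(1+2\rho)})$. The infimum in \eqref{genrate} is $O(\Delta_n^{\rho/(1+\rho)})$, which proves (a).

For (b), let $a_1=0$ and define recursively
\[
b_j=j(a_j+j),\qquad n_j=\Big\lceil\exp\Big\{\frac{1+2\rho}\rho\big((1+\rho)b_j-a_j-j\big)\Big\}\Big\rceil,\qquad a_{j+1}=\log n_j+2.
\]
Note that $\log n_j\ge(1+2\rho)b_j$. Let $g(x)=\e^{-\rho b_j}$ on $[a_j,b_j)$ and $g(x)=\e^{-\rho x}$ on $[b_j,a_{j+1})$. Define $F$ by $Q(x)=\gamma(x+\int_0^xg)$. The function $g$ is non-increasing and $0<g(x)\le\e^{-\rho x}$, so $F$ satisfies \eqref{hall} and the von Mises condition. Put
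\[
r_j=n_j^{-\rho/(1+2\rho)}\sim\e^{j+a_j-(1+\rho)b_j}.
\]

We first show that the level $a_j$ fits very well. With $a=\gamma(1+\e^{-\rho b_j})$, we have $|Q_{a_j}(v)-av|\le\gamma\e^{-\rho b_j}(v-b_j+a_j)_+$. By Lemma~\ref{lem-pop}(d), $d(a_j)\le C\e^{a_j-(1+\rho)b_j}=o(r_j)$. Also $(\e^{a_j}/n_j)^{1/2}\le\e^{(a_j-b_j)/2}r_j=o(r_j)$. Thus $\Delta_{n_j}=o(r_j)$.

For $b_j\le\tau\le\log n_j$, Lemma~\ref{lem-pop}(e) gives $d(\tau)\ge c\e^{-\rho\tau}$. It follows that $d(\tau)+(\e^\tau/n_j)^{1/2}\ge cr_j$ for all $\tau\ge b_j$. By \eqref{loc}, $\tau^\star_{n_j}<b_j$ with high probability. For $\tau<b_j$, however,
\[
h(\tau)-\gamma=\gamma\int_0^\infty g(\tau+v)\e^{-v}\dd v\ge c\,g(b_j+1)\ge c\,\e^{-\rho b_j}.
\]
Since $\Delta_{n_j}=o(\e^{-\rho b_j})$, \eqref{loc} shows that the error at $n_j$ is at least $c\e^{-\rho b_j}$ with high probability. Finally, $\e^{-\rho b_j}=n_j^{-\beta_\rho+o(1)}$. \qed

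\section{Strong consistency, subject to auxiliary results}\label{sec-as}

We use two further results, proved in Appendix~\ref{app-B}. Let $S_{n,k}=\sum_{i\le k}(E_{(i)}-\tau_{n,k})$, which is increasing in $k$. The first result is a version of the strong law in \cite{DHM} that is uniform in $n$ and $k$.

\begin{lemma}[Uniform law of large numbers at a given level]\label{lem-lln}
For each $\vep>0$ there are $c_\vep,C_\vep>0$ such that, for all $x\ge0$ and $\ell\ge1$,
\[
\PP\big(\exists\, n>k\ge\ell\colon\ \tau_{n,k}\in[x,x+1],\ |S_{n,k}/k-1|>\vep\big)\le C_\vep\e^{-c_\vep\ell}.
\]
\end{lemma}

\begin{propn}[Probability of an accidental fit]\label{prop-acc}
Assume the von Mises condition. For every $\beta>0$ there is an $\vep>0$ such that, for all large $n$,
\[
\PP\big(D_{n,\ks}\le\Delta_n/2,\ H_{n,\ks}\ge\gamma+\vep\big)\ge\e^{-\beta/\Delta_n}.
\]
\end{propn}

\subsection{Sufficiency: proof of Theorem \ref{thm-main}(b)}\label{sec-suff}

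We begin with facts that hold for every $F$ satisfying \eqref{RV}. Apply Lemma~\ref{lem-emp}(a) with $n=2^j$, $T=\frac12\log2^{j+1}$ and $\lambda=2^{-j/5}$. By the Borel--Cantelli lemma,
\begin{equation}\label{etaas}
\eta_n(\tfrac12\log n)=O(n^{-1/5})\quad\text{a.s.}
\end{equation}
Let $s$ attain $\Delta_{\lfloor\sqrt n\rfloor}$ up to a factor $2$. Then $s+1\le\frac12\log n$ for large $n$, and \eqref{upper} gives
\begin{equation}\label{Das}
D_{n,\ks}\le C\Delta_{\lfloor\sqrt n\rfloor}+O(n^{-1/5})\to0\quad\text{a.s.}
\end{equation}

Call $n$ \emph{high} if $\ts>\frac12\log n$. Along the $n$ that are not high, \eqref{etaas}, \eqref{Das} and Lemma~\ref{lem-emp}(b) give $d(\ts)\to0$ and $H_{n,\ks}/h(\ts)\to1$. By Lemma~\ref{lem-pop}(c), $H_{n,\ks}\to\gamma$ along these $n$. For high $n$, we use that by \eqref{potter},
\begin{equation}\label{HS}
|H_{n,k}-\gamma S_{n,k}/k|\le\omega(\tau_k)(1+S_{n,k}/k).
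\end{equation}
Strong consistency therefore follows once $S_{n,\ks}/\ks\to1$ along the high $n$.

Apply Lemma~\ref{lem-lln} with $x=i\in\mathbb N$ and $\ell=(2/c_\vep)\log i$. The probabilities are summable in $i$. Moreover, $E_{(1)}\le2\log n$ for all large $n$, almost surely. Hence there is a constant $K_\vep$ such that, almost surely for all large $n$,
\begin{equation}\label{llnas}
|S_{n,k}/k-1|\le\vep\quad\text{whenever }k\ge K_\vep\log\log n\text{ and }\tau_k>\tfrac12\log n.
\end{equation}

Now assume that $\Delta_n\log\log n\to0$. By \eqref{Das}, $D_{n,\ks}\log\log n\to0$ almost surely. By \eqref{Dq}, $\ks/\log\log n\to\infty$, and \eqref{llnas} completes the proof. \qed

\subsection{Necessity: proof of Theorem \ref{thm-main}(c)}

There is a $c_0>0$ such that $\Delta_N\ge c_0/\log\log N$ for infinitely many $N$. Take $\vep$ from Proposition~\ref{prop-acc} with $\beta=c_0/4$. For such an $N$, put $L=\log N$, $\ell=\lceil L^4\rceil$ and $n_j=\lfloor\e^{j\sqrt L}\rfloor$ for $0\le j\le\sqrt L$. For $j\ge1$, let $B_j$ be the event in Proposition~\ref{prop-acc} at $n=n_j$. Since $n_j\le N$, we have $\Delta_{n_j}\ge c_0/\log L$. Thus $\PP(B_j)\ge L^{-1/4}$ when $N$ is large.

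Define $B_j'$ like $B_j$, with the same number $\Delta_{n_j}$, but use only the block $(X_i)_{n_{j-1}<i\le n_j}$ and minimize only over $k\le\ell$. The events $B_j'$ are independent. The events $B_j$ and $B_j'$ agree if the $\ell+1$ largest of $E_1,\ldots,E_{n_j}$ belong to the block and $\min_{k>\ell}D_{n_j,k}>\Delta_{n_j}/2$. By exchangeability and Lemma~\ref{lem-low},
\[
\PP(B_j\triangle B_j')\le(\ell+1)\frac{n_{j-1}}{n_j}+\frac{C\log L}{c_0L^2}=O(L^{-2}\log L).
\]
Consequently,
\[
\PP\Big(\bigcup_jB_j\Big)\ge1-\big(1-\tfrac12L^{-1/4}\big)^{\lfloor\sqrt L\rfloor}-O(L^{-3/2}\log L)\to1.
\]
Since $n_1\to\infty$ with $N$, almost surely $H_{n,\ks}\ge\gamma+\vep$ for infinitely many $n$. \qed

\subsection{Examples}

By Lemma~\ref{lem-pop}(d), $\Delta_n\le C\omega(\frac12\log n)+n^{-1/4}$. PLFit is thus strongly consistent whenever $\omega(x)\log x\to0$. This covers \eqref{hall}, and hence the Zipf and Yule--Simon laws. It also covers the log-gamma laws.

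\begin{example}[Both outcomes occur]\label{ex-sin}
Let $p>0$ and $Q(x)=\gamma(x+(\log x)^{-p}\sin x)$ for large $x$. The von Mises condition holds, and $\omega(x)=O((\log x)^{-p})$. Further,
\[
Q_\tau(2)-2Q_\tau(1)=-\gamma(\log\tau)^{-p}\{(2-2\cos1)\sin(\tau+1)+o(1)\}.
\]
By Lemma~\ref{lem-pop}(b,e), $d(\tau)\ge c\max\{d(\tau),d(\tau+1)\}\ge c(\log\tau)^{-p}$ for large $\tau$. Hence $\Delta_n\asymp(\log\log n)^{-p}$, and PLFit is strongly consistent if and only if $p>1$.
\end{example}

\begin{example}[The von Mises condition is needed in (c)]\label{ex-lattice}
Let $\lambda_j=j\e^j$ and $a_j=\lceil\e^{\lambda_j}\rceil$. Put $Q(x)=\lceil jx\rceil/j$ for $a_j+j<x\le a_{j+1}$, $j\ge1$, and $Q(x)=x$ elsewhere. Then \eqref{RV} holds with $\alpha=1$, and $h$ is bounded.

Lemma~\ref{lem-pop}(d) gives $d(a_j)\le C/\lambda_j$. For $\tau\in[a_j,a_{j+1})$, the function $Q_\tau$ has a jump of size at least $1/(j+1)$ in $[0,j+2]$, so \eqref{dq} gives $d(\tau)\ge c/\lambda_j$. Hence $\Delta_n\asymp1/\log\log n$.

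We show that PLFit is nevertheless strongly consistent. By Section~\ref{sec-suff}, it suffices to consider large high $n$. By \eqref{Das} and \eqref{Dq}, $D_{n,\ks}\le C/\log\log n$ and $\ks\ge c\log\log n$. Apply \eqref{llnas} with $\vep=1$ at $k=\max\{\ks,\lceil K_1\log\log n\rceil\}$, where $\tau_k>\frac12\log n$ by \eqref{etaas}. This gives $S_{n,\ks}\le S_{n,k}\le2k\le C\ks$, so $H_{n,\ks}\le C$ by \eqref{HS}.

If $\ts\in(a_j+j,a_{j+1}-1)$, then no logarithmic excess lies in $(0,1/j)$, so that $D_{n,\ks}\ge c/j$. For large $n$, this contradicts $D_{n,\ks}\le C/\log\log n\le C/\lambda_j$. Thus $\ts\in[a_j-1,a_j+j]$ for some large $j$, and then $\ks\ge c\lambda_j$. Since $\sum_j(j+1)\e^{-b\lambda_j}<\infty$ for every $b>0$, Lemma~\ref{lem-lln} and the Borel--Cantelli lemma give $S_{n,\ks}/\ks\to1$ along the high $n$, as required.
\end{example}

\section{Limit laws}\label{sec-limit}

\subsection{Uniqueness of the minimizer: proof of Theorem \ref{thm-unique}}

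The interval $I$ is an increasing union of countably many compact intervals, so we may assume that it is compact. Let $\Phi(w)=\min_{t\in I}\cD_t(w)$, and take $w=W+\phi$.

If $\Phi(w)=0$, then $w$ is a linear combination of $u$ and $u\log u$ on $(0,\min I]$. This has probability zero, because the values of $w$ at three fixed points form a non-degenerate Gaussian vector. So $\mu:=\Phi(w)>0$ almost surely.

For all $w_1,w_2\in\mathcal C$,
\begin{equation}\label{lip}
|\Phi(w_1)-\Phi(w_2)|\le\max_{t\in I}\cD_t(w_1-w_2).
\end{equation}
For $\psi\in C_c^\infty(0,\infty)$, the map $\lambda\mapsto\Phi(w+\lambda\psi)$ is therefore Lipschitz, and hence differentiable almost everywhere. By Fubini's theorem, there is a deterministic $\lambda$ at which it is almost surely differentiable. By the Cameron--Martin theorem, the laws of $w+\lambda\psi$ and $w$ are equivalent. So the map is almost surely differentiable at $0$, and in particular
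\begin{equation}\label{sym}
\Phi(w+\lambda\psi)+\Phi(w-\lambda\psi)-2\Phi(w)=o(\lambda),\qquad\lambda\downarrow0.
\end{equation}
Choose a countable family in $C_c^\infty(0,\infty)$ that approximates every $\psi\in C_c(0,\infty)$ uniformly, with supports in a compact set depending only on $\psi$. By \eqref{lip}, almost surely \eqref{sym} holds for all $\psi\in C_c(0,\infty)$ at once. Fix such a path $w$ with $\mu>0$.

Suppose that $t_1<t_2$ are both minimizers. The function $z_i=Z_{t_i}(w)$ extends continuously to $[0,t_i]$, vanishes at both endpoints, and has supremum norm $\mu$. Choose $u_0\in(0,t_1)$ such that $|z_1|,|z_2|\le\mu/2$ on $[0,u_0]$. Define
\[
\psi=-z_1/\mu\ \text{ on }[u_0,t_1],\qquad\psi=0\ \text{ on }[t_1,\infty),
\]
and extend $\psi$ continuously to $(0,u_0)$ so that it vanishes near $0$ and $\int_0^{t_1}\psi(u)u^{-1}\dd u=0$. Then $\psi(t_i)=J_{t_i}(\psi)=0$, so $Z_{t_i}(\psi)=\psi/t_i$ for $i=1,2$.

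For small $\lambda>0$, we have $|z_i\pm\lambda\psi/t_i|\le3\mu/4$ on $[0,u_0]$. On $[u_0,t_1]$, we have $z_1+\lambda\psi/t_1=(1-\lambda/(\mu t_1))z_1$. Also $|\psi|\le1$ on $[u_0,\infty)$. Therefore
\[
\cD_{t_1}(w+\lambda\psi)=\mu-\lambda/t_1,\qquad\cD_{t_2}(w-\lambda\psi)\le\mu+\lambda/t_2.
\]
The left side of \eqref{sym} is then at most $-\lambda(1/t_1-1/t_2)$, which is a contradiction. \qed

\subsection{The limit law: proof of Theorem \ref{thm-limit}}\label{sec-limit-proof}

Write $m=m_n$ and $x_n=(c_\star n/m)^\gamma$.

\medskip\noindent{\bf Step 1: tightness.}
Let $b=\e^{Q(x)}$. Then $\Fb(b)\le\e^{-x}\le\Fb(b-)$, and $a(b-)\sim a(b)$ by the uniform convergence theorem. Hence
\[
r(x):=Q(x)-\gamma(x+\log c_\star)\sim\gamma\,a\big((c_\star\e^x)^\gamma\big).
\]
It follows that $\omega(\tau)=O(|r(\tau)|)$ and $Q_\tau(2)-2Q_\tau(1)\sim(1-\e^{-\rho})^2r(\tau)$. By Lemma~\ref{lem-pop}(d,e), $d(\tau)\asymp|r(\tau)|$ for large $\tau$, and $d$ is bounded away from zero on bounded sets.

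Since $|r(\log(n/m))|\sim\gamma m^{-1/2}$, we obtain $\Delta_n=O(m^{-1/2})$. Potter's bounds \cite{BGT} also give $d(\tau)\ge c\min\{1,\e^{\rho L/2}m^{-1/2}\}$ for $L>0$ and $\tau\le\log(n/m)-L$. By \eqref{loc}, $\ts=\log(n/m)+\OP(1)$. Thus $\ks/m$ and $m/\ks$ are tight.

\medskip\noindent{\bf Step 2: the tail empirical process.}
The process $\xi_n(u)=\sqrt m\{m^{-1}\nu_n(\log(n/(mu)))-u\}$ converges weakly to $W$ on compact subsets of $[0,\infty)$; see \cite[Theorem~9.1]{Res}. By Skorokhod's representation, we may assume locally uniform convergence almost surely. Moreover, Lemma~\ref{lem-emp}(a) shows that
\[
\sup_{u\le\vep}u^{-1/4}|\xi_n(u)|\le\sqrt m\,\vep^{3/4}\eta_n\big(\log(n/(m\vep))\big)
\]
exceeds $\lambda$ with probability at most $C\vep^{1/4}/\lambda$. So $\sup_{u\le L}u^{-1/4}|\xi_n(u)-W(u)|\pconv0$ for every $L$.

Put $N_n(u)=\#\{i\le n\colon X_i>x_nu^{-\gamma}\}$ and $w_n(u)=\sqrt m(N_n(u)/m-u)$. With $\chi_n(u)=u\{1+a(x_nu^{-\gamma})\}$,
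\[
w_n(u)=\xi_n(\chi_n(u))+u\sqrt m\,a(x_nu^{-\gamma}).
\]
The index of $|a|$ is negative, so $\sqrt m\,a(x_nu^{-\gamma})\to\sigma u^\rho$ uniformly on $(0,L]$. We conclude that
\begin{equation}\label{wconv}
\sup_{u\le L}u^{-1/4}|w_n(u)-w(u)|\pconv0\quad\text{for every }L.
\end{equation}

\medskip\noindent{\bf Step 3: expansion of the criterion.}
In this step, all error terms are uniform for $k/m$ in a compact subset of $(0,\infty)$. Define $t=t_k$ by $X_{n-k:n}=x_nt^{-\gamma}$. Then $N_n(t)\le k\le N_n(t+)$. By \eqref{wconv} and the continuity of $w$,
\[
k/m=t+m^{-1/2}\{w(t)+\oP(1)\}.
\]
Since $kH_{n,k}=\gamma\int_0^tN_n(u)u^{-1}\dd u$, it follows that
\begin{equation}\label{Hexp}
H_{n,k}/\gamma=1+m^{-1/2}\{J_t(w)+\oP(1)\}.
\end{equation}
Next, $D_{n,k}=\sup_{0<s\le1}|N_n(st)/k-s^{\gamma/H_{n,k}}|$. Uniformly in $s$,
\begin{align*}
N_n(st)/k&=s+m^{-1/2}\{(w(st)-sw(t))/t+\oP(1)\},\\
s^{\gamma/H_{n,k}}&=s-m^{-1/2}\{J_t(w)s\log s+\oP(1)\}.
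\end{align*}
By continuity in $t$, we obtain
\begin{equation}\label{Dexp}
\sqrt m\,D_{n,k}=\cD_{k/m}(w)+\oP(1).
\end{equation}

\medskip\noindent{\bf Step 4: the minimizer.}
Apply \eqref{Dexp} on $[1/L,\vep]$ together with Lemma~\ref{lem-low}, and let $L\to\infty$. This gives $\PP(\inf_{t\le\vep}\cD_t(w)<R)\le CR\sqrt\vep$ for all $R,\vep>0$. Hence $\cD_t(w)\to\infty$ almost surely as $t\downarrow0$.

By scaling, $\cD_t(u^{1+\rho})=t^\rho\cD_1(u^{1+\rho})$, and the last factor is positive. The almost sure bound $|W(u)|=O(u^{1/4}+u^{3/4})$ gives $\cD_t(W)\to0$ as $t\to\infty$. Hence $\cD_t(w)\to\infty$ as $t\to\infty$ as well. A minimizer $t^\star$ therefore exists, and it is unique by Theorem~\ref{thm-unique}. Step~1 and \eqref{Dexp} imply that $\ks/m\pconv t^\star$. Then \eqref{Hexp} gives $\sqrt m(\ah-\alpha)\pconv-\alpha J_{t^\star}(w)$. \qed

\medskip
Step 4 also shows that $\cD_t(W)\ge\cD_t(w)-O(t^\rho)\to\infty$ as $t\downarrow0$. So $\cD_t(W)$ attains its minimum on $(0,1]$, as claimed after Theorem~\ref{thm-unique}.

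\subsection{The case $\rho=0$: proof of Proposition \ref{prop-zero}}

The identity $Q_\tau(v+1)=Q_\tau(v)+Q_{\tau+v}(1)$ shows that $A(\tau+v)/A(\tau)\to1$ locally uniformly in $v$. Fix $\vep>0$. Summing increments of length at most one gives, for large $\tau$ and all $v\ge0$,
\[
|Q_\tau(v)-(\gamma+A(\tau))v|\le\vep(1+v)^2(1+\vep)^v|A(\tau)|.
\]
Hence $h(\tau)-\gamma\sim A(\tau)$, and $d(\tau)=o(|A(\tau)|)$ by Lemma~\ref{lem-pop}(d). No $Q_\tau$ is linear, so $d>0$ everywhere. By \eqref{loc}, $\ts\pconv\infty$.

By \eqref{loc} again, we can fix $L$ so that $\e^{-L/2}(\e^{\ts}/n)^{1/2}\le\Delta_n/2$ with probability as close to $1$ as we wish. On this event, taking $\tau=\ts-L$ in \eqref{Delta} gives $\Delta_n\le2d(\ts-L)$. Thus $\Delta_n=\oP(|A(\ts)|)$. Theorem~\ref{thm-loc} now shows that $(H_{n,\ks}-\gamma)/A(\ts)\pconv1$, that $(\ks)^{-1/2}=\oP(|A(\ts)|)$, and that $\ts-\log(n/\ks)\pconv0$. Both claims follow. \qed

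\appendix

\section{Proofs of the auxiliary results in Section \ref{sec-loc}}\label{app-A}

\begin{proof}[Proof of Lemma \ref{lem-pop}]
Write $d=d(\tau)$, $h=h(\tau)$ and $q=Q_\tau/h$. By \eqref{dq},
\begin{equation}\label{qv}
|q(v)-v|\le2d\e^v\quad\text{whenever }d\e^v\le1/2.
\end{equation}

(a) Choose $T$ such that $h(\cdot)\ge\gamma/2$ on $[T,\infty)$. For $\tau<T$, restricting to $V>T-\tau$ gives $h\ge\e^{-T}h(T)$. Next, $Q_\tau(1)\le\e h$ by Markov's inequality, and $Q_\tau(4v)\le Q_\tau(1)+Q_{\tau+1}(4v)\le\e h+C(1+v)$ by \eqref{potter}. Take expectations and use $h\ge c$.

(b) Since $d(\cdot)\le1$, we may assume that $d$ is small. Then $q(v)=v+O(d)$ on $[0,1]$. Uniformly in $v>0$,
\[
\e^{-Q_{\tau+u}(v)/h}=\e^{q(u)}\e^{-q(u+v)}=\e^{-v}+O(d).
\]
Since $\int_0^\infty q(v)\e^{-v}\dd v=1$,
\[
\frac{h(\tau+u)}h=\e^u\Big(1-\int_0^uq(v)\e^{-v}\dd v\Big)-q(u)=1+O(d).
\]
The claim follows from \eqref{dq} and \eqref{scale}.

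(c) By \eqref{qv} at $v$ and $v+1$, we have $|Q_{\tau+v}(1)-h|\le8d\e^vh\le h/2$. Also $|Q_{\tau+v}(1)-\gamma|\le\omega(v)$. Hence $h\le2(\gamma+\omega(1))$, and the claim follows.

(d) Let $\vep=\sup\varphi$. We may assume that $0<\vep<1$ and $\int\varphi\le1/2$. For $v\le v_0=\log(1/\vep)$, we have $|Q_\tau(v)/a-v|\le\vep\e^v\le1$, so $|\e^{-Q_\tau(v)/a}-\e^{-v}|\le\e\vep$. For $v>v_0$, both exponentials lie in $[0,\e\vep]$ by monotonicity. Finally $|h/a-1|\le\int\varphi$, and \eqref{scale} gives the bound. The last claim follows from \eqref{potter} with $a=\gamma$.

(e) If $d\le1/(16\e)$, then $h\le C$ by (c), and \eqref{qv} gives $|Q_\tau(2)-2Q_\tau(1)|\le Cd$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-emp}]
(a) By lack of memory, $x\mapsto M_n(x)$ is a right-continuous martingale, and $\EE M_n(x)^2\le\e^x/n$. Doob's $L^2$ inequality gives
\[
\EE\eta_n(T)\le\sum_{j\ge0}\e^{-3j/4}\,\EE\sup_{x\le T+j+1}|M_n(x)|\le C(\e^T/n)^{1/2}.
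\]
The function $M_n$ is an average of $n$ i.i.d.\ functions, and $\eta_n(T)$ is a norm of it. So $(\eta_n(T))_{n\ge1}$ is a reverse submartingale, and the claim follows from Doob's maximal inequality.

(b) Write $\eta=\eta_n(T)\le1/2$ and $\tau=\tau_k$. Since $\nu_n(\tau)=k$, we have $|k\e^\tau/n-1|=|M_n(\tau)|\le\eta$. For $v\ge0$,
\[
\Big|\frac{\nu_n(\tau+v)}k-\e^{-v}\Big|=\e^{-v}\frac{|M_n(\tau+v)-M_n(\tau)|}{1+M_n(\tau)}\le4\eta\e^{-v/4}.
\]
For $y\ge0$, the set $\{v\colon Q_\tau(v)>y\}$ is an open half-line, because $Q$ is non-decreasing and left-continuous. Applying the last bound at its endpoint gives
\[
\Big|\frac1k\#\{i\le k\colon Y_{(i)}-Y_{(k+1)}>y\}-\PP(Q_\tau(V)>y)\Big|\le4\eta\,\PP(Q_\tau(4V)>y),
\]
where the probabilities refer to $V$ only. Integrating over $y$ and using Lemma~\ref{lem-pop}(a), we obtain $|H_{n,k}-h(\tau)|\le C\eta h(\tau)$. The same display and \eqref{scale} then give $|D_{n,k}-d(\tau)|\le C\eta$.
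\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-low}]
For the first bound, we may assume that $\delta\le1/64$. Suppose that $D_{n,k}\le\delta$, so that $k\ge1/(2\delta)\ge32$ by \eqref{Dq}. Let $j$ be the power of $2$ with $4j\le k<8j$. Then $\delta j\ge1/16$. Put
\[
y_j=2Y_{(2j)}-Y_{(4j)},\qquad R_j=\#\{i\le n\colon Y_{(i)}>y_j\}.
\]
By \eqref{Dnk}, $|R_j/k-p_{2j}^2/p_{4j}|\le\delta$. On the convex set $\{0<a\le b\}$, the partial derivatives of $a^2/b$ are bounded by $2$ and $1$. So \eqref{Dq} gives $|p_{2j}^2/p_{4j}-j/k|\le3\delta$, and hence
\begin{equation}\label{Rj}
|R_j-j|\le32\delta j\le j/2.
\end{equation}
This event does not depend on $k$.

Given $(E_{(i)})_{i\ge2j}$, the level $y_j\ge Y_{(2j)}$ is fixed, and $R_j$ is binomial with $2j-1$ trials. By Stirling's formula, each value in $[j/2,3j/2]$ has probability at most $C/\sqrt j$, whatever the success probability. Thus \eqref{Rj} has probability at most $C(64\delta j+1)/\sqrt j\le C\delta\sqrt j$. Summing over the relevant powers of two $j\le\ell$ proves the first bound.

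For the second bound, we may assume that $\ell<n$ and $\Delta_n\sqrt\ell\ge6$. Let $T=\log(2n/\ell)$, and suppose that $\eta_n(T)\le c\Delta_n$ with $c$ small. By \eqref{tauT}, Lemma~\ref{lem-emp}(b) and \eqref{Delta}, every $k>\ell$ satisfies
\[
D_{n,k}\ge d(\tau_k)-\Delta_n/4\ge\Delta_n-(2/\ell)^{1/2}-\Delta_n/4>\Delta_n/2.
\]
By Lemma~\ref{lem-emp}(a), $\eta_n(T)>c\Delta_n$ has probability at most $C/(\Delta_n\sqrt\ell)$.
\end{proof}

\section{Proofs of the auxiliary results in Section \ref{sec-as}}\label{app-B}

\subsection{Proof of Lemma \ref{lem-lln}}

We may assume that $1/\vep$ is a large integer and that $\ell$ is large in terms of $\vep$. Let $\Sigma_n(y)=\sum_{i\le n}(E_i-y)_+$, so that $S_{n,k}/k=\Sigma_n(\tau_k)/\nu_n(\tau_k)$. Both $\Sigma_n(y)$ and $\nu_n(y)$ have mean $n\e^{-y}$. Their summands have moment generating functions $1+\e^{-y}\lambda/(1-\lambda)$ and $1+\e^{-y}(\e^\lambda-1)$. By Chernoff's bound, each has relative error at most $\vep$, except with probability $2\exp(-c_\vep n\e^{-y})$.

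Apply this at $y\in\{x,x+\vep,\ldots,x+1\}$ and $n=n_j=\lceil\ell\e^{x+\vep j}/4\rceil$ for $j\ge0$. The failure probabilities sum to at most $C_\vep\e^{-c_\vep\ell}$, with new constants. Both quantities are monotone in $n$ and in $y$. Off the failure event, both therefore equal $n\e^{-y}(1+O(\vep))$ for all $n\ge n_0$ and $y\in[x,x+1]$.

If $k\ge\ell$ and $\tau_{n,k}\in[x,x+1]$, then $\nu_n(x)\ge\ell>\nu_{n_0}(x)$, so that $n>n_0$. Hence $S_{n,k}/k=1+O(\vep)$. \qed

\subsection{Proof of Proposition \ref{prop-acc}}

Write $\Delta=\Delta_n$. By \eqref{lower}, fix $\theta_0\in(0,1/4)$ such that $\PP(\min_kD_{n,k}>\theta_0\Delta)\ge3/4$ for all $n$. We choose $\theta$ small in terms of $F$, then $\vep$ small in terms of $F$, $\theta$ and $\beta$, and finally $n$ large. Constants do not depend on $\theta$ or $\vep$. Put
\[
k_0=\lceil1/(\vep\Delta)\rceil,\qquad r=\theta\Delta k_0,\qquad g=\gamma(1+\vep).
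\]
Then $k_0\to\infty$, $k_0\le2\sqrt n/\vep$, and $r\to\theta/\vep$, which is large. Let $\zeta_i=i(Y_{(i)}-Y_{(i+1)})$, so that $kH_{n,k}=\sum_{i\le k}\zeta_i$. The accidental fit is the event
\[
\mathcal A=\Big\{\max_{j\le k_0}\Big|\sum_{i\le j}(\zeta_i/g-1)\Big|\le r\Big\}.
\]

\medskip\noindent{\bf Step 1: on $\mathcal A$, the fit at $k_0$ is good.}
On $\mathcal A$, summation by parts gives, for $i\le k_0$,
\[
\frac{Y_{(i)}-Y_{(k_0+1)}}g=\sum_{j=i}^{k_0}\frac{\zeta_j}{gj}=\log\frac{k_0}i+O(r/i).
\]
Thus $\exp\{-(Y_{(i)}-Y_{(k_0+1)})/g\}=i/k_0+O(r/k_0)$ for $i\ge r$. By monotonicity in $i$, the same holds for $i<r$. Using \eqref{Dq} and \eqref{scale}, we conclude that on $\mathcal A$,
\begin{equation}\label{onA}
|H_{n,k_0}/g-1|\le\theta\Delta,\qquad D_{n,k_0}\le C_1\theta\Delta.
\end{equation}

\medskip\noindent{\bf Step 2: the probability of $\mathcal A$.}
Let $\mathcal G=\sigma(E_{(i)}\colon i>k_0)$. By R\'enyi's representation, the variables $V_i=i(E_{(i)}-E_{(i+1)})$, $i\le k_0$, are independent standard exponentials, independent of $\mathcal G$. Moreover, $\zeta_i=iQ_{E_{(i+1)}}(V_i/i)$.

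By the von Mises condition, $Q$ is absolutely continuous on $[\frac14\log n,\infty)$, with derivative between $\gamma_-=\gamma(1-\vep^2)$ and $\gamma_+=\gamma(1+\vep^2)$. Work on the event $\{\tau_{k_0}\ge\frac14\log n\}\in\mathcal G$. Given $\mathcal G$ and $V_{i+1},\ldots,V_{k_0}$, the density of $\zeta_i/g$ at $z>0$ is then at least $(g/\gamma_+)\e^{-gz/\gamma_-}$.

On the set of $(z_i)$ that defines $\mathcal A$, we have $\sum_iz_i\le k_0+r$. There, the ratio of the joint conditional density to $\e^{-\sum_iz_i}$ is at least
\[
\exp\Big\{k_0\log\frac g{\gamma_+}-\Big(\frac g{\gamma_-}-1\Big)(k_0+r)\Big\}\ge\exp\{-C(1+\vep^2k_0)\}.
\]
Here we used that $\log(g/\gamma_+)$ and $g/\gamma_--1$ both equal $\vep+O(\vep^2)$, and that $\vep r\le1$.

It remains to consider a random walk with steps $V_i-1$. Start it anywhere in $[-r/2,r/2]$. By Donsker's theorem, for large $r$ it stays in $[-r,r]$ for $\lceil r^2\rceil$ steps and ends in $[-r/2,r/2]$ with probability at least an absolute constant. By the Markov property, the walk from $0$ stays in $[-r,r]$ for $k_0$ steps with probability at least $\exp\{-C(1+k_0/r^2)\}$. Altogether, on $\{\tau_{k_0}\ge\frac14\log n\}$,
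\begin{equation}\label{PA}
\PP(\mathcal A\mid\mathcal G)\ge\exp\{-C\vep/(\theta^2\Delta)\}.
\end{equation}

\medskip\noindent{\bf Step 3: much larger $k$ fit worse.}
Let $\mathcal B$ be the event that
\[
\min_kD_{n,k}>\theta_0\Delta,\quad\tau_{k_0}\ge\tfrac14\log n,\quad|H_{n,k_0}/\gamma-1|\le\vep,\quad D_{n,k_0}\le\vep,\quad\min_{k\ge k_0}H_{n,k}\ge\tfrac12\inf h.
\]
By \eqref{tauT} and Lemma~\ref{lem-emp} with $T=\log(2n/k_0)$, the last four conditions hold with high probability. So $\PP(\mathcal B)\ge1/2$.

Build a second ordered sample, marked by primes. It keeps $(E_{(i)})_{i>k_0}$ and redraws the $k_0$ largest values from their conditional law given $\mathcal G$, independently of the original ones. It has the same law as the first sample. By \eqref{PA},
\begin{equation}\label{PBA}
\PP(\mathcal B\cap\mathcal A')\ge\tfrac12\exp\{-C\vep/(\theta^2\Delta)\}.
\end{equation}

Work on $\mathcal B\cap\mathcal A'$. By \eqref{onA} and \eqref{scale}, the numbers of observations above any given level differ by at most $C\vep k_0$ between the two samples. For $k\ge k_0$, the two thresholds agree, and
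\[
|H'_{n,k}-H_{n,k}|=\frac{k_0}k|H'_{n,k_0}-H_{n,k_0}|\le C\vep\frac{k_0}k.
\]
Using \eqref{scale} and $\inf h>0$, we obtain $|D'_{n,k}-D_{n,k}|\le C_2\vep k_0/k$. Hence
\[
D'_{n,k}>\theta_0\Delta/2\qquad\text{for all }k\ge k_1:=\frac{2C_2\vep k_0}{\theta_0\Delta},
\]
where $k_1\ge k_0$ for large $n$. Take $\theta<\theta_0/(2C_1)$, and put $\delta=C_1\theta\Delta$. By \eqref{onA} and \eqref{Dq}, the PLFit choice $\kappa'$ for the second sample satisfies
\[
D'_{n,\kappa'}\le\delta\le\Delta/2,\qquad1/(2\delta)\le\kappa'<k_1.
\]

\medskip\noindent{\bf Step 4: the selected slope is wrong.}
Let $k_-=\min\{\kappa',k_0\}$ and $k_+=\max\{\kappa',k_0\}$. The distance of the second sample is at most $\delta$ at both ranks. Moreover,
\[
\frac{\delta k_+}{k_-}\le\max\Big\{\frac{\delta k_1}{k_0},\,2\delta^2k_0\Big\}\le C\theta\vep
\]
for large $n$. Let $j=\lfloor k_-/2\rfloor$. By \eqref{Dq} at $i=j$ and $i=2j$, for both $k=k_-$ and $k=k_+$,
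\[
\frac{Y'_{(j)}-Y'_{(2j)}}{H'_{n,k}}=\log2+O(\delta k/j)=\log2+O(\theta\vep).
\]
Therefore $H'_{n,\kappa'}=H'_{n,k_0}(1+O(\theta\vep))$. By \eqref{onA}, $H'_{n,\kappa'}\ge\gamma(1+\vep/2)$ once $\theta$ is small enough.

Finally, choose $\vep$ so small that the right side of \eqref{PBA} exceeds $\e^{-\beta/\Delta}$ for large $n$. This proves the proposition, with $\gamma\vep/2$ in place of $\vep$. \qed

\end{document}
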